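\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}

\begin{document}
\title{A short proof of the Lévy-Khintchin theorem for best simultaneous Diophantine approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheung and Chevallier proved that the best approximation denominators of almost every matrix grow at a fixed exponential rate, and that the associated approximation coefficients have a limit distribution. We deduce both theorems, for arbitrary norms, from a single count. The vectors of a lattice are counted according to the margin by which they are minimal. A small block triangular perturbation multiplies this margin by a factor close to one, and this is enough to carry the Birkhoff ergodic theorem from almost all lattices to almost all matrices. No transversal, mean value formula or equidistribution theorem for horospheres is needed.
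\end{abstract}

\selectlanguage{french}
\begin{abstract}
Nous donnons une preuve courte, valable pour toutes les normes, des deux théorèmes de Cheung et Chevallier sur les meilleures approximations de presque toute matrice. Elle consiste à compter les vecteurs d'un réseau selon la marge avec laquelle ils sont minimaux.
\end{abstract}
\selectlanguage{english}

\noindent\textit{Keywords --} best approximations, minimal vectors, ergodic theorem\\
\textit{MSC-2020 --} 11J13, 11J83, 37A17

\section{Introduction}

The denominators $q_n$ of the convergents of a typical real number $\theta$ grow at a definite exponential rate. Khintchin \cite{Khin} discovered this in 1936, and Lévy \cite{Levy} identified the rate:
\[
\lim_{n\to\infty}\frac1n\ln q_n=\frac{\pi^2}{12\ln 2}.
\]
Four years later Doeblin \cite{Doe} found that the products $q_n\dist(q_n\theta,\Z)$ have an almost sure limit distribution, a statement fully proved by Bosma, Jager and Wiedijk \cite{BJW}. Cheung and Chevallier \cite{CC} obtained analogues of both results for matrices. The purpose of this paper is to give a short proof of their two theorems.

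Fix integers $d,c\geq1$ and arbitrary norms on $\R^d$ and $\R^c$. Given $\theta\in\M_{d,c}(\R)$, let $(Q_n)_{n\geq0}$ be its best approximation denominators (Section \ref{sec:best}) and put
\[
q_n=\|Q_n\|,\qquad r_n=\dist(\theta Q_n,\Z^d),\qquad \beta_n=q_{n+1}^c\,r_n^d .
\]

\begin{Theorem}\label{thm:levy}
There is a constant $L_{d,c}\in(0,\infty)$ such that, for Lebesgue almost every $\theta\in\M_{d,c}(\R)$,
\[
\lim_{n\to\infty}\frac1n\ln q_n=L_{d,c}
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1n\ln r_n=-\frac cd\,L_{d,c}.
\]
\end{Theorem}

\begin{Theorem}\label{thm:jager}
1. For Lebesgue almost every $\theta\in\M_{d,c}(\R)$, the measures $\frac1n\sum_{k=0}^{n-1}\delta_{\beta_k}$ converge weakly to a probability measure $\nu_{d,c}$ that does not depend on $\theta$.\newline
2. The support of $\nu_{d,c}$ is bounded. If $d+c\geq3$, it contains $0$.
\end{Theorem}

Here $L_{d,c}$ and $\nu_{d,c}$ are allowed to depend on the norms. All pairs of Euclidean norms give the same $L_{d,c}$ (Section \ref{sec:misc}).

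The proof in \cite{CC}, written for Euclidean norms, studies the first return map of the diagonal flow to a transversal in the space of lattices. Much of the work goes into constructing the transversal and controlling the visits near its boundary. Transversals are also the tool of Shapira and Weiss \cite{SW}, for vectors, and of Aggarwal and Ghosh \cite{AG1}, who extended the two limit theorems to arbitrary norms.

Two other works are closer to ours. Firstly, Aggarwal and Ghosh \cite{AG2} removed the transversal. They saw that the number of best approximations with $q_n<e^T$ is a Birkhoff sum of a bounded function $f$ on the space of lattices, and we borrow this idea. The function $f$ is discontinuous. They bound its oscillation by sums over vectors and over pairs of vectors, integrate these sums with the formulas of Siegel and Rogers, smooth $f$, and apply the effective multiple equidistribution of expanding horospheres. This gives the first limit of Theorem \ref{thm:levy} with an error term, and a central limit theorem. The products $q_n^cr_n^d$ are treated in the same way in \cite{AG3}. Our method gives no error term.

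Secondly, Athreya, Parrish and Tseng \cite{APT} counted the solutions of an inequality $\|\theta Q-P\|^d\|Q\|^c\leq b$ by a soft argument. By Fubini's theorem, the lattice associated with almost any $\theta$ has a small block triangular perturbation that obeys the ergodic theorem. The desired count lies between the counts for the perturbed lattice with the constants $b-\varepsilon$ and $b+\varepsilon$. We borrow this scheme as well; its Fubini step is also used in \cite{CC}.

Best approximations are not the lattice points of a fixed region, so there is at first no constant $b$ to vary. Our contribution is to supply one. A lattice vector $X$ lies on the rim of a cylinder centered at the origin. Its \emph{margin} is the factor by which this cylinder must be dilated to reach a lattice point other than $0$ and $\pm X$. Vectors of margin $>1$ are best approximations, all but finitely many best approximations have margin $\geq1$, and the triangle inequality shows that the perturbation hardly changes margins. So we count the vectors of margin $>\kappa$ and let $\kappa$ tend to $1$. The oscillation of $f$ never has to be estimated, and $f$ is never approximated by continuous functions. Making the cylinder taller selects the indices with $\beta_n>s$, so the same count gives Theorem \ref{thm:jager} and the second limit of Theorem \ref{thm:levy}. Beyond basic measure theory, we use only the theorems of Minkowski, Moore and Birkhoff recalled in Section \ref{sec:lattices}.

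{\bf Overview of the paper.} Section 2 fixes the notation. Section 3 defines margins and compares them with best approximations. The count is carried out for almost all lattices in Section 4 and for almost all matrices in Section 5, which ends with the proofs of the two theorems. The remarks of Section 6 are not used in these proofs.

\section{Notation}

\subsection{Vectors and cylinders}

For $X=(x,y)\in\R^d\times\R^c$ we write $|X|_+=\|x\|$ and $|X|_-=\|y\|$. For $a,b>0$, the formula
\[
\|Y\|_{a,b}=\max\Big(\frac{|Y|_+}{a},\frac{|Y|_-}{b}\Big)
\]
defines a norm on $\R^{d+c}$. Its closed unit ball is the cylinder $C(a,b)$. The symbol $O(1)$ denotes a quantity that stays bounded as $T\to\infty$, everything else being fixed.

\subsection{Matrices}

Let $G=\SL(d+c,\R)$. We use the following elements of $G$:
\[
g=\begin{pmatrix}e^{c/d}I_d&0\\0&e^{-1}I_c\end{pmatrix},\qquad
M_\theta=\begin{pmatrix}I_d&-\theta\\0&I_c\end{pmatrix},\qquad
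h=\begin{pmatrix}A&0\\B&C\end{pmatrix}.
\]
The matrices $h\in G$ of the last shape form a subgroup $\HH$. The top blocks of $hM_\theta$ are $A$ and $-A\theta$. Hence $(h,\theta)\mapsto hM_\theta$ is a diffeomorphism from $\HH\times\M_{d,c}(\R)$ onto the open subset of $G$ where the upper left block is invertible.

\subsection{Lattices}\label{sec:lattices}

Let $\LL=G/\SL(d+c,\Z)$ be the space of lattices of covolume one in $\R^{d+c}$, and let $\mu$ be its $G$-invariant probability measure. A subset of $\LL$ is $\mu$-negligible exactly when its preimage in $G$ is negligible, that is, Lebesgue null in every chart. We put
\[
\Lambda_\theta=M_\theta\Z^{d+c}=\{(P-\theta Q,Q):P\in\Z^d,\ Q\in\Z^c\}.
\]
We rely on two classical facts.

\begin{itemize}
\item \emph{Minkowski's theorem.} There is a constant $K$, depending only on the norms, such that $a^db^c\leq K$ whenever some $\Lambda\in\LL$ has no nonzero vector in the interior of $C(a,b)$.
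\item \emph{The theorems of Moore and Birkhoff} (see \cite{Moore,BM}). The action of $g$ on $(\LL,\mu)$ is ergodic. Hence, for every bounded Borel function $f$ on $\LL$, $\frac1n\sum_{k=0}^{n-1}f(g^k\Lambda)\to\int f\,d\mu$ for almost all $\Lambda$.
\end{itemize}

\section{Best approximations}

\subsection{Best Diophantine approximations}\label{sec:best}

A nonzero $Q\in\Z^c$ is a \emph{best approximation denominator} of $\theta$ if $\dist(\theta Q,\Z^d)\leq\dist(\theta U,\Z^d)$ for all $U\in\Z^c$ with $0<\|U\|\leq\|Q\|$, the inequality being strict when $\|U\|<\|Q\|$.

From now on we assume that $\theta U\notin\Z^d$ for all nonzero $U\in\Z^c$, which excludes only a negligible set of matrices. The step function $t\mapsto\min_{0<\|U\|\leq t}\dist(\theta U,\Z^d)$ is then positive, and it tends to $0$ by the pigeonhole principle. Its steps begin at the norms $q_0<q_1<\dots$ of the best approximation denominators, and its values are $r_0>r_1>\dots$. Thus $q_0$ is the least norm of a nonzero vector of $\Z^c$, and
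\begin{equation}\label{eq:record}
U\in\Z^c,\quad 0<\|U\|<q_{n+1}\quad\Longrightarrow\quad\dist(\theta U,\Z^d)\geq r_n.
\end{equation}
For each $n$, choose a best approximation denominator $Q_n$ of norm $q_n$ and a vector $X_n=(P_n-\theta Q_n,Q_n)\in\Lambda_\theta$ with $|X_n|_+=r_n$.

For large $n$, every nonzero vector of $\Z^d$ has norm at least $r_n$. Together with (\ref{eq:record}) and Minkowski's theorem, this shows that for large $n$,
\begin{equation}\label{eq:empty}
\Lambda_\theta\cap\operatorname{int}C(r_n,q_{n+1})=\{0\}\qquad\text{and}\qquad\beta_n\leq K.
\end{equation}

\subsection{The margin of a lattice vector}

The next definition involves a parameter $s\geq0$. The first limit of Theorem \ref{thm:levy} needs only $s=0$.

\begin{definition}
Let $\Lambda\in\LL$ and let $X\in\Lambda$ satisfy $|X|_+|X|_-\neq0$. Put
\[
a=|X|_+,\qquad b=b_s(X)=\max\big(|X|_-,\ (s/a^d)^{1/c}\big).
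\]
The \emph{margin} of $X$ is
\[
m_s(X,\Lambda)=\min\big\{\|Y\|_{a,b}:Y\in\Lambda\setminus\{0,\pm X\}\big\}.
\]
When $|X|_+|X|_-=0$ we put $m_s(X,\Lambda)=0$. For $\kappa>0$, let
\[
N_s(\Lambda,\kappa,T)=\tfrac12\card\big\{X\in\Lambda:1\leq|X|_-<e^T,\ m_s(X,\Lambda)>\kappa\big\}.
\]
\end{definition}

Margins have four elementary properties.
\begin{itemize}
\item[(a)] The margin $m_s$ is nonincreasing in $s$, and equals $m_0$ when $s\leq|X|_+^d|X|_-^c$.
\item[(b)] If $m_s(X,\Lambda)>\kappa$, then $\|Y\|_{|X|_+,|X|_-}\geq\min(1,\kappa)$ for all nonzero $Y\in\Lambda$. This follows from (a), since $\pm X$ have norm $1$.
\item[(c)] We have $m_s(gX,g\Lambda)=m_s(X,\Lambda)$, because $g$ multiplies both $a$ and $|Y|_+$ by $e^{c/d}$, and both $b$ and $|Y|_-$ by $e^{-1}$.
\item[(d)] For $Z\in\Z^{d+c}$, the function $M\mapsto m_s(MZ,M\Z^{d+c})$ is continuous on the open subset of $G$ where $|MZ|_+|MZ|_-\neq0$. Indeed, a small change of $M$ multiplies the norm $Z'\mapsto\|MZ'\|_{a,b}$ by a factor uniformly close to $1$. In particular, $N_s(\cdot,\kappa,T)$ is a Borel function.
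\end{itemize}

The quantity we want to estimate is
\[
n_s(\theta,T)=\card\{n\geq0:q_n<e^T,\ \beta_n>s\}.
\]

\begin{lemma}\label{lem:compare}
For $s\geq0$ and $0<\kappa<1$,
\[
N_s(\Lambda_\theta,1,T)\leq n_s(\theta,T)\leq N_s(\Lambda_\theta,\kappa,T)+O(1).
\]
\end{lemma}

\begin{proof}
Let $X\in\Lambda_\theta$ have margin $>1$, so that the cylinder $C(|X|_+,b_s(X))$ meets $\Lambda_\theta$ only at $0$ and $\pm X$. Take $n$ with $q_n\leq|X|_-<q_{n+1}$. By (\ref{eq:record}), $r_n\leq|X|_+$. So $X_n$ is in the cylinder and $X=\pm X_n$. The vector $X_{n+1}$ is outside the cylinder although $r_{n+1}<r_n$. Hence $q_{n+1}>b_s(X_n)$, which gives $\beta_n>s$. This proves the first inequality.

Conversely, if $\beta_n>s$ then $b_s(X_n)<q_{n+1}$. If moreover $n$ is large, then $q_n\geq1$ and, by (\ref{eq:empty}), $m_s(X_n,\Lambda_\theta)\geq1>\kappa$. This proves the second.
\end{proof}

The next lemma is a form of the usual packing argument for the growth of best approximations; compare \cite{Lag,CC,SW,AG2}.

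\begin{lemma}\label{lem:bounded}
For $s\geq0$, $0<\kappa\leq1$ and $\Lambda\in\LL$, we have $N_s(\Lambda,\kappa,1)\leq(1+2e/\kappa)^{d+c}$.
\end{lemma}

\begin{proof}
Take finitely many of the counted vectors, and let $X$ be one of them with $|X|_+$ maximal. For the norm $\|\cdot\|_{|X|_+,|X|_-}$, they all lie in the ball of radius $e$, and by (b) their mutual distances are at least $\kappa$. The open balls of radius $\kappa/2$ around them are disjoint and contained in the ball of radius $e+\kappa/2$. Now compare volumes.
\end{proof}

\section{Almost sure convergence in the space of lattices}

\subsection{Applying the ergodic theorem}

For $s\geq0$ and $\kappa>0$, the function $N_s(\cdot,\kappa,1)$ is bounded, by Lemma \ref{lem:bounded} and because it is nonincreasing in $\kappa$. Put
\[
D_s(\kappa)=\int_\LL N_s(\Lambda,\kappa,1)\,d\mu(\Lambda),\qquad D_s=D_s(1).
\]
By (c), $N_s(\Lambda,\kappa,n)=\sum_{k=0}^{n-1}N_s(g^k\Lambda,\kappa,1)$ for every integer $n\geq1$. Since $N_s$ is nondecreasing in $T$, the ergodic theorem gives
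\begin{equation}\label{eq:birkhoff}
\lim_{T\to\infty}\frac1TN_s(\Lambda,\kappa,T)=D_s(\kappa)\qquad\text{for almost all }\Lambda\in\LL.
\end{equation}

\subsection{Negligible sets}

Call $s\geq0$ \emph{regular} if the function $\kappa\mapsto D_s(\kappa)$ is continuous at $\kappa=1$.

\begin{lemma}\label{lem:regular}
The value $s=0$ is regular, and so are all but countably many $s>0$.
\end{lemma}

\begin{proof}
If $\Lambda$ has no vector of margin exactly $1$, then $N_s(\Lambda,\kappa,1)$ is constant for $\kappa$ near $1$, because $N_s(\Lambda,\frac12,1)$ is finite. By bounded convergence, $s$ is therefore regular as soon as almost no lattice has a vector of margin $1$.

For linearly independent $Z,Z'\in\Z^{d+c}$ and for $t>0$, consider the sets
\begin{align*}
E_t^\pm&=\{M\in G:|MZ'|_\pm=t\,|MZ|_\pm\neq0\},\\
F_t&=\{M\in G:|MZ|_+^d\,|MZ'|_-^c=t\}.
\end{align*}
Each of these three families consists of disjoint sets, so all but countably many of its members are negligible. Moreover $E_1^\pm=E_t^\pm R$ for any $R\in G$ with $RZ=t^{1/2}Z$ and $RZ'=t^{-1/2}Z'$. Hence $E_1^+$ and $E_1^-$ are negligible.

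Suppose now that $X=MZ$ has margin $1$ in $M\Z^{d+c}$, the minimum being attained at $Y=MZ'$. Since $\|tX\|_{a,b}=|t|$ and $Y\neq\pm X$, the vectors $Z$ and $Z'$ are independent. We have $|Y|_+=a$ or $|Y|_-=b$. So either $M\in E_1^+\cup E_1^-$, or $s>0$ and $M\in F_s$. There are only countably many pairs $(Z,Z')$, and the lemma follows.
\end{proof}

\subsection{An example}

By (a), $D_s$ is nonincreasing in $s$. One family of lattices gives the two strict inequalities that we need.

\begin{lemma}\label{lem:example}
1. $D_s>0$ for all small enough $s\geq0$.\newline
2. If $d+c\geq3$, then $D_s<D_0$ for all $s>0$.
\end{lemma}

\begin{proof}
Fix $u\in\R^d$ and $v\in\R^c$ with $\|u\|=1$ and $\|v\|=2$. For $\delta>0$, put $X=(\delta u,v)$ and $X'=(0,3v)$. For integers $i$ and $j$,
\[
\|iX+jX'\|_{\delta,2}=\max(|i|,|i+3j|),
\]
which is at least $2$ unless $iX+jX'\in\{0,\pm X\}$.

If $d+c=2$, choose $\delta$ so that $\Lambda=\Z X+\Z X'$ has covolume one. If $d+c\geq3$, fix a lattice $\Gamma$ in a complement of the plane $\R u\times\R v$, and let $\Lambda=\Z X+\Z X'+\omega\Gamma$, with $\omega>0$ chosen to make the covolume one. As $\delta\to0$ we have $\omega\to\infty$, so for small $\delta$ the vectors $Y\in\Lambda$ outside that plane also satisfy $\|Y\|_{\delta,2}\geq2$. In both cases,
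\[
m_0(X,\Lambda)\geq2\qquad\text{and}\qquad1<|X|_-<e.
\]

1. For $s\leq2^c\delta^d$, we have $m_s(X,\Lambda)\geq2$ by (a). By (d), $N_s(\cdot,1,1)\geq1$ on a neighborhood of $\Lambda$, so $D_s>0$.

2. Given $s>0$, take $\delta$ so small that in addition $b_s(X)>6=|X'|_-$. Then $m_s(X,\Lambda)<1<m_0(X,\Lambda)$. The inequality $N_s(\cdot,1,1)\leq N_0(\cdot,1,1)$ holds everywhere by (a), and it is strict on a neighborhood of $\Lambda$ by (d). So $D_s<D_0$.
\end{proof}

\section{Almost sure convergence in $\M_{d,c}(\R)$}

\subsection{A general result}

Theorems \ref{thm:levy} and \ref{thm:jager} will both follow from the next statement.

\begin{theorem}\label{thm:count}
Let $s\geq0$ be regular. For almost all $\theta\in\M_{d,c}(\R)$,
\[
\lim_{T\to\infty}\frac1T\,n_s(\theta,T)=D_s.
\]
\end{theorem}

The lattices $\Lambda_\theta$ form a $\mu$-negligible set, so (\ref{eq:birkhoff}) does not apply to them directly. One lemma bridges the gap.

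\begin{lemma}\label{lem:perturb}
Let $s\geq0$ and $\lambda>1$. There is a neighborhood $W$ of the identity in $\HH$ such that, for all $h\in W$, $\Lambda\in\LL$ and $\kappa>0$,
\[
N_s(\Lambda,\lambda\kappa,T)\leq N_s(h\Lambda,\kappa,T+1)+O(1).
\]
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,\frac12)$ so small that $\rho=\max(1+\varepsilon,(1-\varepsilon)^{-d/c})$ satisfies $\rho\leq(1-\varepsilon)\lambda$. Let $W$ be the set of $h\in\HH$ whose blocks satisfy, in operator norm, $\|A-I_d\|\leq\varepsilon$ and $\|B\|+\|C-I_c\|\leq\varepsilon$. For $Y=(x,y)$ we have $hY-Y=((A-I_d)x,\ Bx+(C-I_c)y)$. Therefore, for $h\in W$,
\begin{equation}\label{eq:small}
\|hY-Y\|_{a,b}\leq\varepsilon\|Y\|_{a,b}\qquad\text{whenever }0<a\leq b.
\end{equation}

Let $X$ be a vector counted in $N_s(\Lambda,\lambda\kappa,T)$. Since $|X|_-\geq1$, property (b) and Minkowski's theorem bound $|X|_+$ independently of $X$ and $T$. After discarding a finite set of vectors that does not depend on $T$, we may thus assume $|X|_-\geq\max(2,|X|_+)$.

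Apply (\ref{eq:small}) to $Y=X$ and to the norm $\|\cdot\|_{|X|_+,|X|_-}$. We get
\[
(1-\varepsilon)|X|_\pm\leq|hX|_\pm\leq(1+\varepsilon)|X|_\pm .
\]
In particular $1\leq|hX|_-<e^{T+1}$. Moreover, the numbers $a=|X|_+$, $b=b_s(X)$, $a'=|hX|_+$ and $b'=b_s(hX)$ satisfy $a\leq b$, $a'\leq\rho a$ and $b'\leq\rho b$. Using (\ref{eq:small}) again, we find that for every $Y$,
\[
\|hY\|_{a',b'}\geq\frac1\rho\|hY\|_{a,b}\geq\frac{1-\varepsilon}{\rho}\|Y\|_{a,b}\geq\frac1\lambda\|Y\|_{a,b}.
\]
Hence $m_s(hX,h\Lambda)\geq m_s(X,\Lambda)/\lambda>\kappa$, and $hX$ is counted in $N_s(h\Lambda,\kappa,T+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

Fix $\lambda>1$ and let $W$ be given by Lemma \ref{lem:perturb}. Call a lattice \emph{good} if the limit (\ref{eq:birkhoff}) holds for it with $\kappa=\lambda$ and with $\kappa=\lambda^{-2}$. Almost every lattice is good, and $(h,\theta)\mapsto hM_\theta$ is a diffeomorphism onto an open subset of $G$. So $h\Lambda_\theta$ is good for almost every pair $(h,\theta)$. By Fubini's theorem, for almost every $\theta$ there is an $h\in W\cap W^{-1}$ such that $h\Lambda_\theta$ is good.

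Lemma \ref{lem:compare}, together with Lemma \ref{lem:perturb} applied to $h^{-1}$ and to $h$, gives
\begin{align*}
n_s(\theta,T)&\geq N_s(\Lambda_\theta,1,T)\geq N_s(h\Lambda_\theta,\lambda,T-1)-O(1),\\
n_s(\theta,T)&\leq N_s(\Lambda_\theta,\lambda^{-1},T)+O(1)\leq N_s(h\Lambda_\theta,\lambda^{-2},T+1)+O(1).
\end{align*}
Consequently, for almost every $\theta$,
\[
D_s(\lambda)\leq\liminf_{T\to\infty}\frac{n_s(\theta,T)}T\leq\limsup_{T\to\infty}\frac{n_s(\theta,T)}T\leq D_s(\lambda^{-2}).
\]
Let $\lambda$ tend to $1$ along a sequence. Since $s$ is regular, both bounds tend to $D_s$. \qed

\subsection{Proofs of Theorems \ref{thm:levy} and \ref{thm:jager}}

By Lemma \ref{lem:regular}, there is a countable set $\Sigma$ of regular values that contains $0$ and is dense in $[0,\infty)$. Almost every $\theta$ satisfies the conclusion of Theorem \ref{thm:count} for all $s\in\Sigma$. Fix such a $\theta$.

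\begin{proof}[Proof of Theorem \ref{thm:levy}]
By Lemmas \ref{lem:bounded} and \ref{lem:example}, $0<D_0<\infty$. All the $\beta_k$ are positive, so $n_0(\theta,\ln q_n)=n$. Thus $n/\ln q_n\to D_0$, which is the first limit, with
\[
L_{d,c}=1/D_0.
\]
It follows that for every $s\in\Sigma$,
\begin{equation}\label{eq:frequency}
\frac1n\card\{0\leq k<n:\beta_k>s\}=\frac{n_s(\theta,\ln q_n)}{\ln q_n}\cdot\frac{\ln q_n}{n}\longrightarrow\frac{D_s}{D_0}.
\end{equation}

By Lemma \ref{lem:example}, we can pick $s>0$ in $\Sigma$ with $D_s>0$. Let $k_1<k_2<\dots$ be the indices $k$ with $\beta_k>s$. By (\ref{eq:frequency}), $j/k_j$ has a positive limit, so $k_{j+1}/k_j\to1$. By (\ref{eq:empty}), the sequence $(\ln\beta_{k_j})_j$ is bounded. The identity $d\ln r_k=\ln\beta_k-c\ln q_{k+1}$ now shows that $\frac1{k_j}\ln r_{k_j}\to-\frac cdL_{d,c}$. Since $(r_n)$ is monotone and $k_{j+1}/k_j\to1$, the whole sequence $\frac1n\ln r_n$ has the same limit.
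\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jager}]
The distribution functions of the measures $\frac1n\sum_{k<n}\delta_{\beta_k}$ vanish on $(-\infty,0]$. By (\ref{eq:frequency}), they converge at each $s\in\Sigma$ to $1-D_s/D_0$, and by (\ref{eq:empty}) this limit is $1$ when $s\geq K$. As $\Sigma$ is dense in $[0,\infty)$, the measures converge weakly to the probability measure $\nu_{d,c}$ whose distribution function is
\[
t\longmapsto\inf\{1-D_s/D_0:s\in\Sigma,\ s>t\}.
\]
This measure does not depend on $\theta$ and is supported in $[0,K]$. If $d+c\geq3$, Lemma \ref{lem:example} gives $\nu_{d,c}([0,t])\geq1-D_t/D_0>0$ for every $t>0$, so $0$ is in its support.
\end{proof}

\section{Miscellaneous remarks}\label{sec:misc}

\begin{enumerate}
\item Replace the two norms by $\|Ax\|$ and $\|Cy\|$, where $\det A$ and $\det C$ are positive, and choose $\alpha>0$ such that $M=\operatorname{diag}(\alpha A,C)$ is in $G$. The margin $m_0$ involves only ratios of norms, so the new function $N_0(\Lambda,1,1)$ is the old function evaluated at $M\Lambda$. Since $\mu$ is invariant, $D_0$ does not change. We recover the observation of \cite{CC} that $L_{d,c}$ is the same for all pairs of Euclidean norms.

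\item Lévy's value can be read from $L_{1,1}=1/D_0$. For each nonzero $X\in\R^2$, choose $X^*$ with $\det(X,X^*)=1$. The classical unfolding formula states that, for Borel $F\geq0$,
\[
\int_\LL\sum_{X\in\Lambda\text{ primitive}}F(X,\Lambda)\,d\mu=\frac6{\pi^2}\int_{\R^2}\int_0^1F\big(X,\Z X+\Z(X^*+\tau X)\big)\,d\tau\,dX.
\]
Only primitive vectors can have margin $>1$. Put $t=|X|_+|X|_-$ and rescale the axes so that $X=(1,1)$. The cylinder of $X$ becomes $[-1,1]^2$, and the lattice lies on the lines $y-x=k/t$, $k\in\Z$. When $t\geq\frac12$, the line $k=1$ meets the square in a segment $2-1/t$ times as long as $X$. So the proportion $p(t)$ of values of $\tau$ with $m_0>1$ is $1$ for $t\leq\frac12$, is $1/t-1$ for $\frac12\leq t\leq1$, and is $0$ for $t\geq1$. Therefore
\[
D_0=\frac3{\pi^2}\iint_{1\leq|y|<e}p(|xy|)\,dx\,dy=\frac{12}{\pi^2}\int_0^1p(t)\,dt=\frac{12\ln2}{\pi^2}.
\]
\end{enumerate}

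\end{document}
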